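# Flux and Waiting Time of Spheres Flowing through a Porous Medium

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically the motion of a smooth suspended sphere through a fixed bed of spheres in Stokes flow, keeping all hydrodynamic interactions. We first derive the junction rule. In a dilute suspension fed uniformly from upstream, the particle flux through an exit throat equals the flow rate plus an explicit Faxén term, with an error $O(a^3\ell^{-2}\ln(\ell/a))$. Here $a$ is the particle radius and $\ell$ the grain spacing, in units of the grain size. The rule holds for small particles in any finite bed of separated grains, and for particles as large as the grains when $\ell$ is large. The expected bias of order $a^2$, due to exclusion from the walls, is cancelled exactly by hydrodynamic accumulation there. The area rule of Lee and Koplik is the leading term at large $\ell$. Next we consider the waiting time at a stagnation point. For any particle size, its distribution has a power-law tail whose exponent is fixed by the forces on a particle at contact. The exponent tends to 5.1 for equal, widely spaced spheres. For small particles it tends to 2.30 in every geometry, which differs from the value 2 for point tracers.

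## 1. Introduction

Deep bed filters, chromatographic columns and aquifers all carry suspended particles through a fixed solid matrix, and their large-scale behavior is decided within single pores [1,2]. A network model of such a medium needs two pieces of microscopic information. One is the junction rule, which gives the share of particles leaving a pore through each throat. The other is the time a particle spends in the pore.

Lee and Koplik [3] examined both by Stokesian Dynamics, with a mobile sphere among 11 or 13 fixed spheres of the same size. They found the fractional particle flux (FPF) of a channel to be close to its fractional width or area. They assumed that particles arrive uniformly at the pore entrance, and noted that this is not generally correct. They also found long delays near stagnation points, which they attributed to two-particle interactions and fitted by a logarithm of the impact parameter.

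A related literature concerns branching tubes [4,5]. Doyeux et al. [5] traced the enrichment of the faster branch mainly to the particle-free layer at the inlet walls, partly offset by a drift toward the slower branch. There too the inlet distribution is prescribed.

For a single obstacle in a uniform stream, Risbud and Drazer [6] obtained the trajectories and the steady particle distribution, in the manner of Batchelor and Green [7]. Goren and O'Neill [8] resolved the flow near a large obstacle into a shear and a stagnation flow, and Rallabandi et al. [9] gave the normal force in more general flows. We use both the pair distribution and this decomposition. We know of no junction rule with a controlled error, and no exact waiting-time tail, for a bed of interacting obstacles.

In this paper we let the flow determine the particle distribution. We show that the single-obstacle distribution, placed around every grain, is almost stationary in the whole bed. This gives the junction rule, Eq. (12). For equal spheres it determines the FPF to within $O(\ell^{-4}\ln\ell)$, whereas the area rule neglects terms of order $1/\ell$.

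We then derive the near-contact equations of motion in the bed and obtain the waiting-time tail, Eq. (24). The slow growth of the tangential resistance, which is neglected in the estimate of [3], turns the logarithm into a power law. Finally we bound the effect of roughness on the flux.

The work is entirely analytical. Besides standard Stokes theory, its only inputs are the published two-body results quoted in Sec. 2.

## 2. Stokes Dynamics in a Fixed Bed

The medium consists of finitely many fixed spheres, the grains, with radii of order one. Their centers are at $\ell x_j$ with $\ell\ge1$, and the grains are disjoint at $\ell=1$. The viscosity is 1, and the velocity at infinity is the unit vector $e_1$. Let $u$ be the flow without the particle and $\omega$ its vorticity. A force-free and torque-free sphere of radius $a$, centered at $X$, moves with velocity $U(X)$.

We write $\lesssim$ for an inequality up to a constant, and $\asymp$ when it holds both ways. In Secs. 2 and 3 the constants are independent of $a$, $\ell$ and $X$.

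Near a grain $B$ of radius $R$ we take its center as origin and write

$$X=re,\qquad r=R+z,\qquad z=a+h,\qquad \lambda=a/R,\qquad L=1+\ln(a/h).$$

Here $e$ is a unit vector and $h$ is the gap. A subscript $t$ denotes the part of a vector normal to $e$.

An *ambient flow* $w$ is a Stokes flow that is regular at the particle and vanishes on $B$. We denote by $M[w]$ the particle velocity in this flow when $B$ is the only grain, and by $w_F=w+\frac{a^2}{6}\nabla^2w$ the Faxén velocity [10]. Derivatives $\nabla_e$ are taken by rotating the pair to a fixed position, so that they act on $w$ alone.

*Reflections.* Choose as background either no grain or $B$ alone. Let $\mathcal H$ be the space of divergence-free fields that vanish on the background, with scalar product $\langle w_1,w_2\rangle=\int\nabla w_1:\nabla w_2$. Define two fields of least energy in $\mathcal H$:

- $\Pi w$ has the same rate of strain as $w$ inside the particle;
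- $\Pi'w$ equals $w$ on the remaining grains.

By the minimum dissipation theorem, $-\Pi w$ and $-\Pi'w$ are the disturbances caused by these bodies. Both operators are orthogonal projections on $\mathcal H$. The flow incident on the particle therefore satisfies

$$\tilde u=u+\Pi'\Pi\tilde u. \tag{1}$$

With background $B$ we have $U=M[\tilde u]$. If $S_x$ is the background flow due to a unit point force at $x$, the corresponding component of $\Pi'\Pi w$ at $x$ is

$$m(w,\Pi'S_x),\qquad m(w_1,w_2)=\langle\Pi w_1,\Pi w_2\rangle. \tag{2}$$

Equation (1) is uniformly solvable as long as the particle stays clear of the remaining grains, by Lions' argument [11]. A divergence-free cutoff splits any $\phi$ in the range of $\Pi$ as $\phi_1+\phi_2$. Here $\phi_1$ vanishes in the particle, $\phi_2$ vanishes on the remaining grains, and $\|\phi_2\|\le C\|\phi\|$. Then

$$\|\phi\|^2=\langle\phi-\Pi'\phi,\phi_2\rangle\le C\|\phi-\Pi'\phi\|\,\|\phi\|,$$

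so that $\|\Pi'\Pi\|^2\le1-C^{-2}$.

*Far field.* Let $X$ be at distance $d\ge2a$ from the solid, and let $|w|_1$ be the maximum of $|\nabla w|$ within $3d/4$ of $X$. Then

$$|M[w]-w_F|\lesssim a^3d^{-2}|w|_1,\qquad |m(w_1,w_2)|\lesssim a^3|w_1|_1|w_2|_1, \tag{3}$$

and each derivative in $X$ costs a factor $1/d$. The first bound also holds for $U-u_F$ in the whole bed.

To see this, take no background. Then $\Pi$ is translation invariant and $\|\Pi w\|\lesssim a^{3/2}|w|_1$. Cutting off the Stokeslet shows that the kernel $\langle\Pi'S_x,\Pi'S_y\rangle$ is $O(1/d)$. It is a Stokes flow in each argument, so each derivative of it costs $1/d$.

By (1) and (2) the reflected flow is thus $O(a^3d^{-2}|w|_1)$, and Faxén's law gives the first bound. The form $m$ with background $B$ is the free-space form with $w_1$ replaced by its incident flow, which gives the second. In the frame of the particle, $X$ enters only through $w$ and the kernel, so the derivative bounds follow.

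*Near field.* Take background $B$ and $h\le a$, and set $a=1$ until the end of the proof of (5). The resistance matrix $\mathcal R$ of the particle splits into normal motion, spin about $e$, and two equal tangential blocks. The latter act on the translation velocity and the forward rolling rate. The classical forms [10,12,13] are

$$\mathcal R_n=\frac{6\pi}{(1+\lambda)^2h}+O(L),\qquad \mathcal R_s=\mathcal R_s(0)+O(hL),\qquad \mathcal R_t=KL+O(1),$$

$$K=\frac{4\pi}{5(1+\lambda)^3}\begin{pmatrix}2(2+\lambda+2\lambda^2)&-(1+\lambda)(1+4\lambda)\\-(1+\lambda)(1+4\lambda)&4(1+\lambda)^2\end{pmatrix}. \tag{4}$$

The case $\lambda=0$ is a plane wall. Enlarging $B$ increases $\mathcal R$, so the orders of magnitude are uniform for bounded $\lambda$.

Let $\mathcal F$ be the six forces and torques on the particle when it is held at rest. Its free motion is $\mathcal R^{-1}\mathcal F$. For ambient flows with $|\nabla w|\le1$ in a fixed ball enclosing the particle, we claim that for some $\alpha>0$

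$$|\mathcal F|\lesssim1,\qquad|\partial_h\mathcal F|\lesssim h^{\alpha-1},\qquad |m|+|h\partial_hm|\lesssim1,\qquad m=m|_{h=0}+O(1/L). \tag{5}$$

To prove this, cut $w$ off near the edge of the ball, keeping it in $\mathcal H$. Let $\hat w$ be its projection on the fields that vanish in the particle. Let $\phi^j$ be the flows caused by the six unit rigid motions. Then

$$\mathcal F_j=\langle w,\phi^j\rangle,\qquad \mathcal R_{ij}=\langle\phi^i,\phi^j\rangle,\qquad m(w,w)=\|w\|^2-\|\hat w\|^2-\mathcal F\cdot\mathcal R^{-1}\mathcal F.$$

At distance $\rho$ from the line of centers the gap has thickness $H\asymp h+\rho^2$. Set $H=1$ outside the gap. Displace the particle by a vector field $\theta e$, supported where $w$ is still a Stokes flow. Across the gap $\theta$ rises from 0 to 1 as a cubic with zero slope at both ends, so that $|\nabla\theta|\lesssim H^{-1}$ and $|\nabla^2\theta|\lesssim H^{-2}$.

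We transport velocity fields as fluxes (the Piola transformation), which preserves incompressibility and rigid boundary values. Poincaré's inequality across the gap bounds the resulting rate of change of the scalar product:

$$|\langle\phi,\psi\rangle^{\bullet}|\lesssim\|\phi\|\,\|H^{-1}\nabla\psi\|_{L^2}.$$

Differentiating the variational equations for $\hat w$ and $\phi^j$ gives

$$\partial_h\mathcal R_{ij}=\langle\phi^i,\phi^j\rangle^\bullet,\qquad \partial_h\mathcal F_j=-\langle\phi^j,\hat w\rangle^\bullet,\qquad \partial_h\|\hat w\|^2=-\langle\hat w,\hat w\rangle^\bullet. \tag{6}$$

It remains to show that $\hat w$ is weak in the gap. Let $I(\rho)$ be its energy in the part of the gap within $\rho$ of the axis, for $\rho\ge\sqrt h$. Cut $\hat w$ off between $\rho$ and $2\rho$. This creates a divergence with zero mean and with norm $\lesssim(H/\rho)[I(2\rho)-I(\rho)]^{1/2}$. Removing it costs a factor $\rho/H$, as one sees by rescaling the thin annulus to unit size.

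Testing the Stokes equations with the corrected field gives $I(\rho)\lesssim I(2\rho)-I(\rho)$. Iteration, as in Widman's hole-filling argument [14], gives $I\lesssim\rho^{4\alpha}$ for some $0<\alpha<\frac12$. Summing over dyadic annuli, we find $\|H^{-1}\nabla\hat w\|_{L^2}\lesssim h^{\alpha-1}$.

The normal force needs more, but it depends only on the axisymmetric, swirl-free part of $w$. For that part we cut off the stream function, which vanishes on both walls. No correction is then needed, and terms containing derivatives of the cutoff are smaller by $H/\rho\asymp\rho$. Hence $I(\rho)\lesssim\rho I(2\rho)$, so $I$ decays faster than any power and $\|H^{-1}\nabla\hat w\|_{L^2}\lesssim1$.

By (4), $\|\phi^j\|\lesssim h^{-1/2}$ for normal motion and $\|\phi^j\|\lesssim L^{1/2}$ otherwise. Equation (6) now gives the bound on $\partial_h\mathcal F$, after a slight decrease of $\alpha$. It also gives

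$$\big|\partial_h\|\hat w\|^2\big|\lesssim h^{\alpha-1},\qquad |\partial_h\mathcal R_{ij}|\lesssim(\mathcal R_{ii}\mathcal R_{jj})^{1/2}/h.$$

Integration in $h$ and the formula for $m$ complete the proof of (5).

In particular, the force $F$ and torque $T$ on the held particle have limits at contact. Restoring $a$ and inverting (4), we obtain $\dot h\simeq-kh$ and $\dot e\simeq v/L$, where

$$k=-\frac{(1+\lambda)^2}{6\pi a^2}\,F\cdot e,\qquad v=\frac{(1+\lambda)^2}{12\pi a(R+a)}\Big[4(1+\lambda)F_t+(1+4\lambda)\frac{T\times e}{a}\Big]. \tag{7}$$

*The pair problem.* For a flow vanishing on $B$, let $\gamma(e)$ be the wall shear, that is, its radial derivative at the surface. Let $\kappa=\nabla_s\cdot\gamma$ be the surface divergence of the shear.

The flow $u^c$ past $B$, with velocity $c$ at infinity, has $\gamma=3c_t/2R$ and $\kappa=-3c\cdot e/R^2$. Thus $c$ can be chosen to give any prescribed $\gamma$ and $\kappa$ at one point $e$. By symmetry,

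$$M[u^c]=f(z)\,\gamma-g(z)\,\kappa\,e. \tag{8}$$

The published exact solutions and their tables give $f,g>0$ at all gaps, both for a plane wall [8,13] and for equal spheres [12,15]. They also give the following values at contact.

- For a plane wall, a unit shear exerts a force $1.7005\cdot6\pi a^2$ and a forward rolling torque $0.9440\cdot4\pi a^3$. The stagnation flow $u_z=-z^2$ exerts a force $3.230\cdot6\pi a^3$ toward the wall.
- For equal spheres in a unit stream, the force is $0.645\cdot6\pi a$ when the stream is along the line of centers. When it is across that line, the force is $0.725\cdot6\pi a$ and the forward rolling torque is $0.237\cdot4\pi a^2$.

Near contact $f\simeq f_0a/L$ and $g\simeq g_0ah$. We define

$$\beta_\lambda=\frac{f_0}{(1+\lambda)g_0}.$$

Equation (7) gives

$$\beta_0=\frac{3.716}{1.615}=2.30,\qquad \beta_1=\frac{8.78}{2(0.860)}=5.1. \tag{9}$$

The plane values are the limits as $\lambda\to0$. Indeed, on the scale of the particle $B$ increases to a half-space, so the spaces $\mathcal H$ decrease and the projections converge. By (5) the convergence of $\mathcal F$ is uniform up to contact. The matrix $\mathcal R$ is squeezed between its values for the plane and for any fixed $\lambda$.

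For small $\lambda$, and for $\lambda=1$, these facts and (3) give

$$f\asymp\frac aL,\quad g\asymp ah\quad(h\le a),\qquad f\asymp\frac zr,\quad g\asymp\frac{z^2}{r^2}\quad(h\ge a). \tag{10}$$

## 3. Fractional Particle Flux

We consider two regimes:

- (S) the particle is small, $a\le a_0$, and $\ell\ge1$ is arbitrary;
- (E) every grain has the radius of the particle, as in [3], and $\ell\ge\ell_0$.

The constants $a_0$ and $\ell_0$ depend on the arrangement of the grains. In both regimes we put

$$\epsilon=a^3\ell^{-2},\qquad \eta=\epsilon\ln(\ell/a). \tag{11}$$

A throat $\Gamma$ is the fluid part of a flat convex polygon whose vertices are grain centers, such as a triangle in a layer of a hexagonal packing. We require that it meet no other grain, and that each edge meet only the grains at its ends. Let $\partial_f\Gamma$ be the parts of its edges that lie in the fluid, and let $Q(\Gamma)$ be the flow rate of $u$ through it.

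Particles are fed at unit number density on an inlet plane far upstream, and their mutual interactions are neglected. Let $N(\Gamma)$ be the number that pass through $\Gamma$ per unit time. We call $\Gamma$ an *exit* if almost every particle path through it comes from the inlet and crosses it once, in the positive direction. This is the situation in which an FPF is defined. We verify it below for widely spaced layers.

**Junction rule.** *In either regime, every exit satisfies*

$$N(\Gamma)=Q(\Gamma)-\frac{a^2}{6}\int_{\partial_f\Gamma}\omega\cdot dl+O(\eta). \tag{12}$$

*The FPF of exit $i$ of a pore is $N(\Gamma_i)/\sum_jN(\Gamma_j)$.*

There is no contribution from the walls. If the particles moved with the fluid and uniformly filled the region $z>a$, the excluded layer would reduce $N$ by $a^2/2$ times the integral, along the wall, of the shear normal to $\Gamma$. No such term occurs in (12). The remaining integral vanishes if the edges lie in mirror planes of the flow.

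To derive (12) we construct a density $n$ for which $nU$ is almost divergence free.

*The density.* Surround each grain by a collar $0<z<\delta$, where $\delta$ is a small fixed multiple of $\ell$. We choose it so that collars three times as thick are disjoint, and so that $\Gamma$ meets only the collars of its vertices, in plane sectors. Put $n=1$ outside the collars and $n=0$ for $z\le a$. For $a<z\le\delta$ define $n$ by

$$G=(r/R)^2ng,\qquad G'=(r/R)\,nf,\qquad n(\delta)=1. \tag{13}$$

For one grain in a uniform stream this is, up to normalization, the known steady distribution [6,7].

Its useful property is more general. Let $\gamma$ now be the actual wall shear of $u$, and set $V=f\gamma-g\kappa e$. Then, whatever the field $\gamma(e)$,

$$nV=\nabla\times\Big[\frac Rr\,G\,\gamma\times e\Big]. \tag{14}$$

Indeed, the curl has tangential part $(R/r)G'\gamma$ and radial part $-(R/r)^2G\kappa$.

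Let $f_F$, $g_F$ and $V_F$ be the same quantities with $M[u^c]$ replaced by $u^c_F$. Since $u_F^c$ is divergence free, (13) and (14) hold for them with $n=1$, throughout $z>0$. Stokes' solution gives

$$G_F=\frac{z^2(2r+R)}{6r}+\frac{a^2R}{6r}. \tag{15}$$

For $h\ge a$ we apply (3) to $u^c$. Its gradient is $O(r^{-2})$, and is $O(z/r^3)$ near the particle when $c$ is along $e$. Hence

$$|f-f_F|\lesssim a^3z^{-2}r^{-2},\qquad |g-g_F|+z|g'-g_F'|\lesssim a^3z^{-1}r^{-3}.$$

With $G_0=(r/R)^2g\asymp z^2$, Eq. (13) reads $(\ln n)'=[(r/R)f-G_0']/G_0$. The Faxén parts cancel in the numerator, and so

$$|n'|\lesssim\frac{a^3}{z^4r},\qquad |n-1|\lesssim\frac{a^3}{z^3r},\qquad |G-G_F|\lesssim\frac{a^3}{zr}. \tag{16}$$

Near contact $G'/G=Rf/(rg)\simeq\beta_\lambda/(hL)$. Thus the particles accumulate as $n\propto1/(hL^{\beta_\lambda})$. Since $\beta_\lambda>2$, we have uniformly for $h\le a$

$$G\lesssim a^2L^{-2},\qquad |G'|+G/h\lesssim an,\qquad \int_a^{2a}n\,dz\lesssim a. \tag{17}$$

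*The remainder.* Write $U=V+E$ in a collar. For each $e$, choose $c(e)$ so that $u^{c(e)}$ has the same $\gamma$ and $\kappa$ as $u$ at that point. With $w_e=u-u^{c(e)}$,

$$E=M[w_e]+M[\tilde u-u].$$

The flow arriving from the other grains is a constant plus a field with gradient $O(\ell^{-2})$. The constant does not contribute to $w_e$, which therefore carries a factor $\ell^{-2}$.

At the point $Re$ the flow $w_e$ has no shear, so it vanishes to second order. Its axisymmetric, swirl-free part $\bar w_e$ vanishes to third order. To see this, note that the wall shear of $\bar w_e$ is an axisymmetric field with zero divergence at the pole, and is therefore cubic there. The second radial derivative of $\bar w_e$ also vanishes at the pole: its tangential part by symmetry, and its normal part because it equals $-\kappa$. Hence, near the particle,

$$|\nabla w_e|\lesssim\ell^{-2}z/r,\qquad |\nabla\bar w_e|\lesssim\ell^{-2}z^2/r^2. \tag{18}$$

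Only $\bar w_e$ contributes to $M[w_e]\cdot e$. The matching conditions hold for every $e$, so (18) is preserved by $\nabla_e$.

To bound $\tilde u-u$, cut off $S_x$ around the other grains. This gives $\|\Pi'S_x\|\lesssim1/\ell$ for $x$ in the enlarged collar. The kernel $\langle\Pi'S_x,\Pi'S_y\rangle$ is thus $O(\ell^{-2})$, with gradient $O(\ell^{-2}/r)$ near the particle. Also $|\nabla u|\lesssim r^{-2}$. By (2), (3) and (5), the iteration of (1) converges, and $\tilde u-u$ is an ambient flow of size $O(\epsilon r^{-3})$. The same bound holds after applying $\nabla_e$ or $h\partial_h$.

Let $E_F=u_F-V_F$. This field is divergence free, and it equals the Faxén velocity of $w_e$ at $X$. For $h\ge a$, Eqs. (3) and (18) give

$$|E_F|\lesssim\frac{z^2}{\ell^2r},\qquad |E_F\cdot e|\lesssim\frac{z^3}{\ell^2r^2},\qquad |(E-E_F)_t|\lesssim\frac{\epsilon}{zr},\qquad |(E-E_F)\cdot e|\lesssim\frac{\epsilon}{r^2}. \tag{19}$$

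The last two bounds are preserved by $\nabla_e$ and $z\partial_z$.

For $h\le a$ we use (4), (5) and (18). The ratio $E\cdot e/g$ is a ratio of two normal forces, because $\mathcal R_n$ cancels. Its denominator is $\asymp a^3$ and its numerator is $O(a^4\ell^{-2})$. Therefore

$$|E_t|\lesssim\frac{a^2}{\ell^2L},\qquad \Big|\frac{E\cdot e}{g}\Big|+\Big|h\partial_h\frac{E\cdot e}{g}\Big|\lesssim\frac{a}{\ell^2}, \tag{20}$$

and these bounds are also preserved by $\nabla_e$.

*The divergence.* By (14), $\nabla\cdot(nU)=\nabla\cdot(nE)$ in a collar. For $h\ge a$ this equals $n'E\cdot e+n\nabla\cdot(E-E_F)$, which is $O(\epsilon/zr^2)$ by (16) and (19). Its volume integral is $O(\eta)$.

For $h\le a$ we write

$$\nabla\cdot(nE)=\frac{R^2}{r^2}\,\partial_z\Big(G\,\frac{E\cdot e}{g}\Big)+\frac Rr\,n\,\nabla_s\cdot E_t .$$

By (17) and (20) this is $O(na^2\ell^{-2})$, and its integral is $O(\epsilon)$.

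Outside the collars $|\nabla u|\lesssim d^{-2}$. Equation (3) then gives $|U-u_F|\lesssim a^3d^{-4}$ and $|\nabla\cdot U|\lesssim a^3d^{-5}$, whose integral is $O(\epsilon)$. Altogether,

$$\int|\nabla\cdot(nU)|\,dX\lesssim\eta. \tag{21}$$

Now take any bundle of paths leading from the inlet to a surface $\Sigma$, each path being stopped at its first arrival. Distinct paths do not meet, and none reaches contact in finite time, because $|\dot h|\lesssim h$. Apply the divergence theorem to the bundle. Since $n=1$ at the inlet, the particle flux carried by the bundle is

$$\int n\,|U\cdot dS|+O(\eta), \tag{22}$$

where the integral is over the arrival points on $\Sigma$. The error is uniform over all bundles, however long or contorted. In particular, $N(\Gamma)=\int_\Gamma nU\cdot dS+O(\eta)$ for an exit.

*The flux.* In a collar,

$$nU-u_F=\nabla\times\Big[\frac Rr(G-G_F)\,\gamma\times e\Big]+(nE-E_F).$$

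The flux of the last term through $\Gamma$ is $O(\eta)$, by (16), (17), (19) and (20). The flux of $U-u_F$ outside the collars is $O(\epsilon)$.

We evaluate the flux of the curl by Stokes' theorem, which applies because $G$ is continuous and vanishes at contact. The radial edges of each sector contribute nothing. The outer arc contributes $O(\epsilon)$ by (16). On the wall arc $G=0$, $G_F=a^2/6$ and $\gamma\times e=-\omega$. Hence

$$\int_\Gamma nU\cdot dS=\int_\Gamma u_F\cdot dS+\frac{a^2}{6}\int_{\rm wall\ arcs}\omega\cdot dl+O(\eta).$$

Finally, $\nabla^2u=-\nabla\times\omega$ gives

$$\int_\Gamma u_F\cdot dS=Q-\frac{a^2}{6}\oint_{\partial\Gamma}\omega\cdot dl .$$

The wall arcs cancel, and (12) follows.

*Widely spaced layers.* We now show that every throat lying in a plane $x_1={\rm const}$ is an exit when $\ell$ is large. Beyond a fixed distance from the grains, $U_1>\frac12$. Within that distance, the estimates above show that $U-M[u^{e_1}]$ is $o(1)g$ radially and $o(1)f$ tangentially, together with its $e$-derivatives.

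Each grain therefore has two narrow cones, about its upstream and downstream axes, inside which $r$ varies monotonically. Outside them $U_1>0$, and the polar angle varies monotonically, at a rate that decays no faster than $1/L$ near contact. Since $L$ grows at most linearly in time, the region between the cones is crossed in finite time.

A path followed backward thus leaves the neighborhood of a grain upstream of where it entered, unless it stays forever in the downstream cone. Two paths in that cone, compared at equal $r$, separate as $r$ decreases at a logarithmic rate $\asymp f/g$. The integral of this rate diverges at contact, so at most one path stays. Hence all but finitely many paths come from the inlet. None crosses the plane of the throat twice, because $U_1>0$ there.

For such a throat, with polygon area $A\asymp\ell^2$, superposition of the Stokeslets of the grains gives

$$Q=A-\sum_j\frac{3R_j}{4}\int_\Gamma\Big(\frac1{|x-\ell x_j|}+\frac{[(x-\ell x_j)\cdot e_1]^2}{|x-\ell x_j|^3}\Big)dS+O(1).$$

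The sum is of order $\ell$. Proportionality to area, as observed in [3], is therefore the leading term, and the formula gives its correction of relative order $1/\ell$. With the full flow rate $Q$, Eq. (12) gives the FPF to within $O(a^3\ell^{-4}\ln(\ell/a))$.

## 4. Waiting Time near a Junction

We now fix any bed and any particle radius. Consider a part of a grain surface where a touching particle is clear of the other grains.

By (2) and (5), the operator $\Pi'\Pi$ acting on ambient flows differs from its contact limit by $O(1/L)$, together with its $e$-derivatives. The inverse of $1-\Pi'\Pi$ is uniformly bounded, so $\tilde u$ has the same property. Equations (4) and (5) then give

$$\frac{dL}{dt}=k(e)+O(1/L),\qquad \frac{de}{dt}=\frac{v(e)+O(1/L)}{L}, \tag{23}$$

where the error terms may be differentiated twice in $e$. The functions $k$ and $v$ are given by (7). The force and torque are now those on a particle held at contact in the complete bed, and left free to spin about $e$.

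A particle is delayed near a point $e_*$ where $v=0$ and $k>0$. We assume that this point is a nondegenerate source: the eigenvalues $\nu_1,\nu_2$ of $\nabla_ev/k$ at $e_*$ have positive real parts. Release particles at a sufficiently small gap, over a small disc $D$ about $e_*$, with a continuous positive density. The disc is taken in a norm specified below. Let $T_w$ be the time until $e$ leaves $D$.

**Waiting-time law.** *There is a constant $C>0$ such that, as $t\to\infty$,*

$$P(T_w>t)\sim Ct^{-\beta},\qquad \beta=\nu_1+\nu_2=\frac{\nabla_e\cdot v}{k}\bigg|_{e_*}. \tag{24}$$

*If the motion is confined to a plane of symmetry, with in-plane eigenvalue $\nu$, then*

$$T_w\sim C_\pm|b|^{-1/\nu}\qquad(b\to0^\pm), \tag{25}$$

*where $b$ is the initial distance from the dividing trajectory.*

To derive this, let $y$ be a local coordinate centered at $e_*$, and use $\tau=\ln L$ as time, starting from $\tau_0$. Then (23) becomes

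$$\frac{dy}{d\tau}=\Phi(y,\tau)=\Phi_\infty(y)+O(\exp(-\tau)),$$

where $\Phi_\infty$ is the field $v/k$.

Choose a quadratic norm in which $\nabla\Phi_\infty(0)$ is expanding, and let $D$ be a small disc in this norm. For large $\tau_0$, the field $\Phi$ points outward on $\partial D$, and solutions in $D$ separate at least at some exponential rate $c>0$. The backward flow is then a contraction of $D$, so exactly one solution $y_*(\tau)$ stays in $D$ forever. This is the dividing trajectory. It satisfies $y_*=O(\exp(-\tau))$, since a larger displacement would keep growing.

Label every other solution by its exit point $\sigma\in\partial D$ and its exit time $\tau_e$. Before exit,

$$|y(\tau)|\lesssim\exp(-\tau)+\exp(-c(\tau_e-\tau)). \tag{26}$$

By Liouville's formula, the element of initial area is

$$d^2y_0=|\Phi_\perp(\sigma,\tau_e)|\exp\Big(-\int_{\tau_0}^{\tau_e}\nabla\cdot\Phi\,d\tau\Big)\,d\sigma\,d\tau_e,$$

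where $\Phi_\perp$ is the component normal to $\partial D$.

The difference $\nabla\cdot\Phi-\beta$ is bounded by the right side of (26). Split its integral at the midpoint and let $\tau_e\to\infty$. By dominated convergence, the first half tends to the integral along $y_*$. The second half tends to the integral along the backward orbit $y_\sigma$ of $\Phi_\infty$ through $\sigma$. Hence

$$d^2y_0=[J(\sigma)+o(1)]\exp(-\beta\tau_e)\,d\sigma\,d\tau_e, \tag{27}$$

with $J$ continuous and positive, uniformly in $\sigma$. In the same way,

$$T_w=\int_{\tau_0}^{\tau_e}\frac{\exp(\tau)\,d\tau}{k+O(\exp(-\tau))}=[q(\sigma)+o(1)]\exp(\tau_e),\qquad q(\sigma)=\int_0^\infty\frac{\exp(-s)\,ds}{k(y_\sigma(-s))}.$$

Integrating (27) over the set $T_w>t$ gives (24), with

$$C=\frac{p_*}{\beta}\int_{\partial D}J\,q^\beta\,d\sigma,$$

where $p_*$ is the initial probability density at $y_*(\tau_0)$. In a plane of symmetry $\partial D$ consists of two points. The same calculation then gives $|b|\propto\exp(-\nu\tau_e)$, which is (25).

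The mechanism is simple. The gap closes exponentially, so $L$ grows in proportion to $t$. The tangential mobility falls as $1/t$, and the displacement from the stagnation point grows only as a power of $t$.

*Widely spaced grains.* For one grain in a uniform stream, the front point has $\nu_1=\nu_2=\beta_\lambda/2$. This special case is implicit in the pair trajectories of [6]. In a bed, the functions $k$ and $v$ and their derivatives tend to the pair values as $\ell\to\infty$. For equal spheres the source therefore persists, and the exponents tend to those of

$$T_w\propto|b|^{-0.39},\qquad P(T_w>t)\propto t^{-5.1}.$$

This supports the two-particle picture of [3] at large spacing. At finite spacing, (7) and (24) include the effect of all the other grains.

*Small particles.* Now fix an arbitrary bed and let $a\to0$. Equation (20) gives, with first derivatives in $e$,

$$(R+a)\,v=f_0a\,\gamma+O(a^2),\qquad k=g_0a\,\kappa+O(a^2).$$

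By the implicit function theorem, every nondegenerate source of the wall shear $\gamma$ has a source of $v$ within $O(a)$. Since $\nabla_e\cdot\gamma=R\kappa$, the local flow cancels from the ratio in (24), and

$$\beta\to\beta_0=2.30. \tag{28}$$

This limit is independent of the arrangement of the grains and of the anisotropy of the stagnation flow.

It is not the exponent for point tracers. A tracer obeys $\dot z\simeq-\kappa z^2/2$ and $\dot e\simeq z\gamma/R$. The same argument with $\tau=\ln(1/z)$ gives $\beta=2$, which is the marginal tail behind the logarithmic enhancement of dispersion in packed beds [16]. Thus the limit $a\to0$ is singular. At such a point the waiting time of a tracer has infinite variance, while that of a small smooth sphere has finite variance.

## 5. Perturbation by Surface Roughness

Real particles feel roughness or surface forces below some gap $h_c\ll a$. Let $L_c=1+\ln(a/h_c)$. We apply (22) to the paths that reach this gap, stopped at their first arrival. Since $n|U\cdot e|\lesssim G$, Eq. (17) bounds their total flux by

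$$O(a^2L_c^{-2}+\eta).$$

All other paths are unaffected, and each particle is counted at most once in $N(\Gamma)$. Any force of range $h_c$ therefore changes (12) by at most this amount. A wall bias of order $a^2$ can return for rough particles, but it is reduced at least by the factor $L_c^{-2}$.

The waiting time is more sensitive. Equations (24) and (25) describe the regime in which $L$ is large and still growing, which ends at times of order $L_c/k$. If $L$ is instead frozen, the second of Eqs. (23) gives exponential growth of $y$, and hence $T_w\propto\ln(1/|b|)$. The estimate in [3] makes this approximation, and the simulations there cut off the resistances at a gap of $10^{-5}$. Their logarithm is thus the law for a saturated tangential resistance, while the power law is the limit for smooth spheres.

## 6. Summary

We have studied a freely suspended sphere in a fixed bed, using the full Stokes equations. The pair distribution, placed around each grain, is stationary in the bed up to a small integrated error. As a result, the particle flux through an exit equals the flow rate plus a Faxén term on its open edges, to within $O(a^3\ell^{-2}\ln(\ell/a))$. Accumulation near the walls cancels exclusion from them, and the area rule emerges as the leading term for widely spaced grains.

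We also obtained the near-contact equations of motion for any particle size, and from them the exact tail of the waiting time at a nondegenerate source. Its exponent tends to 5.1 for equal, widely spaced spheres, and to the geometry-independent value 2.30 for small particles.

The analysis is restricted to dilute suspensions and disjoint spherical grains. The junction rule concerns three-dimensional fluxes, and does not cover large particles in dense beds. We verified the exit property for widely spaced layers; in other beds it is a hypothesis, although (22) holds without it. We have not shown that the error term is sharp, and we have not treated the relaunching of trapped particles studied in [2,3].

## References

1. C. Tien, *Granular Filtration of Aerosols and Hydrosols* (Butterworths, 1989).
2. C. Ghidaglia, L. de Arcangelis, J. Hinch and E. Guazzelli, Phys. Fluids **8**, 6 (1996).
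3. J. Lee and J. Koplik, "Microscopic motion of particles flowing through a porous medium," arXiv:cond-mat/9903277.
4. D. M. Audet and W. L. Olbricht, Microvasc. Res. **33**, 377 (1987).
5. V. Doyeux, T. Podgorski, S. Peponas, M. Ismail and G. Coupier, J. Fluid Mech. **674**, 359 (2011); arXiv:1012.4449.
6. S. R. Risbud and G. Drazer, J. Fluid Mech. **714**, 213 (2013); arXiv:1404.1471.
7. G. K. Batchelor and J. T. Green, J. Fluid Mech. **56**, 401 (1972).
8. S. L. Goren and M. E. O'Neill, Chem. Eng. Sci. **26**, 325 (1971); S. L. Goren, J. Fluid Mech. **41**, 619 (1970).
9. B. Rallabandi, S. Hilgenfeldt and H. A. Stone, J. Fluid Mech. **818**, 407 (2017).
10. S. Kim and S. J. Karrila, *Microhydrodynamics* (Butterworth-Heinemann, 1991).
11. P.-L. Lions, "On the Schwarz alternating method I," in *First International Symposium on Domain Decomposition Methods for Partial Differential Equations* (SIAM, 1988). For reflections as projections, see J. H. C. Luke, SIAM J. Appl. Math. **49**, 1635 (1989).
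12. D. J. Jeffrey and Y. Onishi, J. Fluid Mech. **139**, 261 (1984); corrections in A. K. Townsend, arXiv:1802.08226.
13. A. J. Goldman, R. G. Cox and H. Brenner, Chem. Eng. Sci. **22**, 637 and 653 (1967); M. E. O'Neill, Chem. Eng. Sci. **23**, 1293 (1968).
14. K.-O. Widman, Manuscripta Math. **5**, 299 (1971).
15. M. Stimson and G. B. Jeffery, Proc. R. Soc. Lond. A **111**, 110 (1926); A. J. Goldman, R. G. Cox and H. Brenner, Chem. Eng. Sci. **21**, 1151 (1966).
16. P. G. Saffman, J. Fluid Mech. **6**, 321 (1959); D. L. Koch and J. F. Brady, J. Fluid Mech. **154**, 399 (1985).
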